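\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\SD}{{\mathcal D}}
\newcommand{\SE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cY}{{\mathcal Y}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The H\"older mapping problem for Cantor sets]
{The H\"older mapping problem for Cantor sets and Bedford-McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
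Let $X$ be a uniformly disconnected compact metric space. We determine, up to the boundary, the set of pairs $(\alpha,\beta)$ for which there is an $(\alpha,\beta)$-H\"older homeomorphism from $X$ onto the standard Cantor set. This solves Fraser's H\"older mapping problem for such pairs of spaces. We also compute the set explicitly for every totally disconnected Bedford-McMullen carpet, whether it is uniformly disconnected or not.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Let $X$ and $Y$ be compact metric spaces and let $\alpha,\beta>0$. A bijection $f:X\to Y$ is an \emph{$(\alpha,\beta)$-H\"older homeomorphism} if, for some $C\geq1$,
$$
C^{-1}d(x,y)^\beta\leq d(f(x),f(y))\leq C\,d(x,y)^\alpha\quad\text{for all }x,y\in X.
$$
The \emph{H\"older mapping problem}, posed by Fraser in \cite{Fr-spiral} and \cite[Section 17.10]{Fr-book}, asks whether such a map exists between two given homeomorphic sets, what the sharp exponents are, and when dimension theory detects them.

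Necessary conditions come from the Assouad spectrum (Fraser and Yu \cite{FY1}) and from the intermediate dimensions; Banaji and Kolossv\'ary \cite{BK} applied the latter to self-affine carpets. Sharp results are rare, because the two exponents usually cannot be optimized together. Such results are known for spirals \cite{Fr-spiral,CV}. For Cantor sets, Xi \cite{Xi} and Wang and Xi \cite{WX} showed that both exponents can be taken arbitrarily close to $1$ between uniformly disconnected Ahlfors regular sets of equal dimension; see \cite{LLWX} for homogeneous sets, and \cite{BaKe} for surjections, where only one exponent is involved. We know of no earlier sharp result for a Bedford-McMullen carpet whose Hausdorff and box dimensions differ.

The purpose of this paper is to solve the problem when $Y$ is the standard Cantor set and no homogeneity is assumed of $X$. Let $\Sigma=\{0,1\}^\infty$, where two sequences are at distance $2^{-k}$ if their longest common prefix has length $k$. We define the \emph{H\"older region} $\cR(X)$ to be the closure in $(0,\infty)^2$ of
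$$
\{(\alpha,\beta);~\text{there is an $(\alpha,\beta)$-H\"older homeomorphism } X\to\Sigma\}.
$$
Thus $(\alpha,\beta)\in\cR(X)$ exactly when an $(\alpha',\beta')$-H\"older homeomorphism exists for all $0<\alpha'<\alpha$ and $\beta'>\beta$.

A metric space is \emph{uniformly disconnected} if it is bi-Lipschitz equivalent to an ultrametric space (see \cite[Chapter 15]{DS}). A compact space is \emph{$t$-regular} if it carries a Borel measure which gives every closed ball $B(x,r)$, $0<r\leq1$, mass comparable to $r^t$. Our first result has no loss in the exponents.

\begin{thm}\label{thm:measure}
Let $X$ be a uniformly disconnected compact metric space and let $0<\alpha\leq\beta$. Then there is an $(\alpha,\beta)$-H\"older homeomorphism from $X$ onto some $1$-regular compact ultrametric space if and only if there are a Borel measure $\mu$ on $X$ and $C\geq1$ such that
\begin{equation}\label{eq:mu}
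C^{-1}r^\beta\leq\mu(B(x,r))\leq Cr^\alpha\quad\text{for all }x\in X,\ 0<r\leq1.
\end{equation}
\end{thm}

Let $\cN_r(A)$ be the least number of sets of diameter at most $r$ covering $A$, and let $\cH^\alpha_\infty(A)=\inf\{\sum_i(\diam A_i)^\alpha;~A\subset\bigcup_iA_i\}$ be the Hausdorff content. With the convention $\inf\emptyset=\infty$, set
\begin{align*}
\Phi_X(\alpha)&=\inf\Big\{\beta;~\sup_{x\in X,\ 0<r\leq R\leq1}\cN_r(B(x,R))\,r^\beta R^{-\alpha}<\infty\Big\},\\
\Psi_X(\alpha)&=\inf\Big\{\beta;~\inf_{x\in X,\ 0<R\leq1}\cH^\alpha_\infty(B(x,R))\,R^{-\beta}>0\Big\}.
\end{align*}

\begin{thm}\label{thm:region}
If $X$ is a uniformly disconnected compact metric space, then $\cR(X)$ is the closure in $(0,\infty)^2$ of
$$
\{(\alpha,\beta);~\beta>\max\{\Phi_X(\alpha),\Psi_X(\alpha)\}\}.
$$
\end{thm}

\begin{remark}\label{rem:general}{\rm
(i) Taking $r=R$ gives $\Phi_X(\alpha)\geq\alpha$. Taking $r=R^{1/\theta}$ gives
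\begin{equation}\label{eq:FY}
\Phi_X(\alpha)\geq\theta\alpha+(1-\theta)\dim_A^\theta X,\quad 0<\theta<1,
\end{equation}
where $\dim_A^\theta$ is the Assouad spectrum. The right side is the lower bound for $\beta$ found in \cite{FY1}. Apart from such covering estimates, the content of balls is the only obstruction.

(ii) Clearly $\overline{\dim}_BX\leq\Phi_X(\alpha)\leq\alpha+\overline{\dim}_BX$. Hence $X$ is bi-H\"older homeomorphic to $\Sigma$ if and only if $\overline{\dim}_BX<\infty$ and $\Psi_X(\alpha)<\infty$ for some $\alpha>0$.

(iii) If $\Sigma$ is replaced by any uniformly disconnected $t$-regular compact space, such as a self-similar set with the strong separation condition, then the region becomes $t^{-1}\cR(X)$; see Corollary \ref{cor:regular}.

(iv) Whether a boundary point is attained is partly an arithmetic question, which we do not study. For instance, $\{0,1,2\}^\infty$ with the distances $3^{-k}$ is $1$-regular but is not bi-Lipschitz equivalent to $\Sigma$ (cf.\ \cite{FM}).
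}\end{remark}

Next we turn to carpets. Fix integers $2\leq m<n$ and a set $\SD\subset\{0,\dots,n-1\}\times\{0,\dots,m-1\}$ with $N=\#\SD\geq2$. The \emph{Bedford-McMullen carpet} with these data is
$$
E=\Big\{\sum_{i\geq1}(x_in^{-i},y_im^{-i});~(x_i,y_i)\in\SD\text{ for all }i\Big\}.
$$
Let $a_j=\#\{i;~(i,j)\in\SD\}$ and $\SE=\{j;~a_j>0\}$. A row $j\notin\SE$ is called \emph{vacant}. Let $a_*$ and $a^*$ be the least and the largest of the $a_j$ with $j\in\SE$, and put
$$
\sigma=\log_nm,\qquad P(q)=\log_n\sum_{j\in\SE}a_j^q.
$$
The Hausdorff, box and Assouad dimensions of $E$ are (\cite{Bed,McM,Mac})
$$
\dim_HE=\frac{P(\sigma)}\sigma,\quad \dim_BE=P(1)+\frac{1-\sigma}{\sigma}P(0),\quad \dim_AE=\frac{P(0)}\sigma+\log_na^*.
$$
For $0<\alpha\leq\dim_HE$ we define
\begin{equation}\label{eq:psi}
\tau(\alpha)=\sup_{0\leq q<\sigma}\frac{\sigma\alpha-P(q)}{\sigma-q},\qquad
\psi(\alpha)=\alpha+\frac{1-\sigma}{\sigma}\big(\tau(\alpha)-\log_na_*\big).
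\end{equation}
As a supremum of increasing affine functions, $\tau$ is non-decreasing, convex and lower semicontinuous. Since $P$ is convex, $\tau(\dim_HE)=P'(\sigma)<\infty$.

\begin{thm}\label{thm:carpet}
Let $E$ be a totally disconnected Bedford-McMullen carpet and let $\alpha,\beta>0$.

$(i)$ If $E$ has a vacant row, then $(\alpha,\beta)\in\cR(E)$ if and only if
$$
\alpha\leq\dim_HE\quad\text{and}\quad\beta\geq\max\{\dim_BE,\ \sigma\alpha+(1-\sigma)\dim_AE,\ \psi(\alpha)\}.
$$

$(ii)$ If $E$ has no vacant row, then $(\alpha,\beta)\in\cR(E)$ if and only if
$$
\alpha\leq\log_nN\quad\text{and}\quad\beta\geq\max\{\dim_BE,\ \alpha/\sigma\}.
$$
\end{thm}

The carpets in (ii) are not uniformly disconnected, so they need a separate argument. We do not treat maps between two carpets neither of which is Ahlfors regular and uniformly disconnected.

\begin{remark}{\rm
Theorem \ref{thm:carpet}(i) tells us when the Hausdorff dimension and the Assouad spectrum give the sharp answer. By the formula for $\dim_A^\theta E$ in \cite{FY2}, the first two terms of the maximum are exactly what \eqref{eq:FY} provides. The difference between $\psi(\alpha)$ and the larger of these two terms is non-decreasing in $\alpha$, and at $\alpha=\dim_HE$ the second term is at least the first. Comparing at this point, we find that $\psi$ can be dropped if and only if
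$$
P'(\sigma)+P(\sigma)-P(0)\leq\log_na_*+\sigma\log_na^*.
$$
This holds for $(n,m)=(36,6)$ and $(a_j)=(4,1,1,1,1,0)$. It fails for $(n,m)=(9,3)$ and $(a_j)=(4,0,1)$. In the latter case $\dim_HE=1$, and at $\alpha=1$ the three terms are approximately $1.048$, $1.131$ and $1.421$; the sharp value of $\beta$ is $1+\frac23\log_32$.
}\end{remark}

Section 2 collects the facts about carpets that we need. Section 3 constructs H\"older homeomorphisms from pairs of structure trees. Theorems \ref{thm:measure} and \ref{thm:region} are proved in Section 4, and the two parts of Theorem \ref{thm:carpet} in Sections 5 and 6. The constants in $\lesssim$, $\asymp$ and $O(1)$ never depend on the scale or the location.

\section{\textbf{Approximate squares and components}}

Let $E$ be a Bedford-McMullen carpet and put $\ell(k)=\lfloor k/\sigma\rfloor$, so that $n^{-k}\leq m^{-\ell(k)}<mn^{-k}$. Take digits $x_1,\dots,x_k$ and $y_1,\dots,y_{\ell(k)}$ with $(x_i,y_i)\in\SD$ for $i\leq k$ and $y_i\in\SE$ for $i>k$. The set $Q$ of points of $E$ having an expansion with these digits is an \emph{approximate square of rank $k$} \cite{McM}. Its \emph{offsprings} are the approximate squares whose digits extend those of $Q$.

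Different digits place $Q$ in different closed cells of the grid of size $n^{-k}\times m^{-\ell(k)}$. Hence $\diam Q\lesssim n^{-k}$, and a set of diameter at most $n^{-k}$ meets at most nine approximate squares of rank $k$. Let $\mathbf E_k$ be the union of the cells corresponding to the approximate squares of rank $k$.

\begin{lemma}[\cite{RYZ}; see also {\cite[Lemma 2.5]{YZ}}]\label{lem:vacant}
If $E$ is totally disconnected and has a vacant row, then the number of cells in a connected component of $\mathbf E_k$ is bounded independently of $k$.
\end{lemma}

Such a carpet is uniformly disconnected. Indeed, if $k$ is the last rank at which $z,z'\in E$ lie in one component of $\mathbf E_k$, then $|z-z'|\asymp n^{-k}$, and the right side defines an ultrametric.

Without vacant rows we use rectangles instead. A word of $\SD^k$ determines a closed cell of size $n^{-k}\times m^{-k}$, called a \emph{basic rectangle}. Let $\widetilde{\mathbf E}_k$ be the union of these $N^k$ rectangles, and let $\cC_k$ be the partition of $E$ induced by the components of $\widetilde{\mathbf E}_k$. The next lemma is proved by the argument of Xi and Xiong \cite{XX} for fractal cubes.

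\begin{lemma}\label{lem:rect}
If $E$ is totally disconnected, there is an integer $L$ such that every component of every $\widetilde{\mathbf E}_k$ consists of at most $L$ basic rectangles.
\end{lemma}

\begin{proof}
Let $\Lambda=\{-2,\dots,2\}^2$. The set $E+\Lambda$ is a finite union of zero-dimensional compact sets, so it is totally disconnected. The sets $\widetilde{\mathbf E}_p+\Lambda$ decrease to it. Since a Hausdorff limit of continua is a continuum, there is $p$ such that $\widetilde{\mathbf E}_p+\Lambda$ contains no continuum of diameter at least $1$.

The map $\diag(n^k,m^k)$ sends a component of $\widetilde{\mathbf E}_{k+p}$ onto a path connected subset of $\widetilde{\mathbf E}_p+\mathbb Z^2$. After an integer translation this subset meets $[0,1]^2$, and by the choice of $p$ it cannot leave $[-1,2]^2$. So we may take $L=9(nm)^p$.
\end{proof}

It follows that a member of $\cC_k$ has width at most $Ln^{-k}$ and height at most $Lm^{-k}$, and contains between $N^l/L$ and $LN^l$ members of $\cC_{k+l}$. Distinct members of $\cC_k$ are at distance at least $n^{-k}$.

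\section{\textbf{Structure trees and H\"older maps}}

Using the terminology of Yang and Zhang \cite{YZ}, we call $(\cS_k)_{k\geq0}$ a \emph{structure tree} of a compact metric space $X$ if each $\cS_k$ is a finite partition of $X$ into non-empty closed sets, $\cS_0=\{X\}$, and $\cS_{k+1}$ refines $\cS_k$. The members of $\cS_k$ are the \emph{vertices of level $k$}; parents, children and offsprings are defined by inclusion.

The following proposition places an exactly homogeneous tree between a tree which branches slowly and a finer tree which branches fast. Bundling vertices and using spare small vertices to make the count exact is the method of \cite{XX,YZ}. The use of longer and longer steps comes from \cite{Xi}.

\begin{prop}\label{prop:two}
Let $(\cS_k)$ and $(\cT_k)$ be structure trees of $X$ such that $\cT_k$ refines $\cS_k$ for every $k$. Suppose that there are $\xi,\eta\in(0,1)$, $1<M_1<M_2$ and $C\geq1$ such that, for all $k\geq0$ and $l\geq1$,

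$(i)$ each member of $\cS_k$ has diameter at most $C\xi^k$ and contains at most $C(k+l)^2M_1^l$ members of $\cS_{k+l}$;

$(ii)$ distinct members of $\cT_k$ are at distance at least $C^{-1}\eta^k$, and each of them contains at least $C^{-1}M_2^l$ members of $\cT_{k+l}$.

\noindent Then
$$
\Big(\frac{\log M_1}{\log(1/\eta)},\frac{\log M_1}{\log(1/\xi)}\Big)\in\cR(X).
$$
\end{prop}

\begin{proof}
Fix $M\in(M_1,M_2)$ and put $e_t=\lfloor(t+1)^2\log_2M\rfloor-\lfloor t^2\log_2M\rfloor$. Since $2^{e_t}\asymp M^{2t+1}$, there is $t_0$ such that
\begin{equation}\label{eq:et}
C(t+1)^4M_1^{2t+1}\leq2^{e_t}\leq C^{-1}M_2^{2t+1}\quad\text{for }t\geq t_0.
\end{equation}
We construct nested partitions $\cP_t$, $t\geq t_0$, such that $\cP_t$ refines $\cS_{t^2}$ and is refined by $\cT_{t^2}$. Start with $\cP_{t_0}=\cS_{t_0^2}$, and let $A\in\cP_t$. By \eqref{eq:et}, the partition $\cS_{(t+1)^2}$ cuts $A$ into at most $2^{e_t}$ pieces. Each piece is a union of members of $\cT_{(t+1)^2}$, and $A$ contains at least $2^{e_t}$ such members. As long as there are fewer than $2^{e_t}$ pieces, some piece contains two such members, and we split one of them off as a new piece. We end with exactly $2^{e_t}$ pieces. Doing this for every $A$ defines $\cP_{t+1}$.

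Match the members of $\cP_{t_0}$ with the members of a partition of $\Sigma$ into cylinders. If $A\in\cP_t$ is matched with the cylinder $[w]$, match its pieces with the cylinders $[ww']$, $w'\in\{0,1\}^{e_t}$. The cylinders at stage $t$ have length $t^2\log_2M+O(1)$. The diameters tend to $0$ on both sides, so we obtain a bijection $f:X\to\Sigma$.

If $x$ and $y$ are separated by $\cP_{t_0}$, then $d(x,y)\asymp1\asymp d(f(x),f(y))$. If they are separated by $\cP_{t+1}$ but not by $\cP_t$, then
$$
\eta^{(t+1)^2}\lesssim d(x,y)\lesssim\xi^{t^2},\qquad M^{-(t+1)^2}\lesssim d(f(x),f(y))\lesssim M^{-t^2}.
$$
Hence $f$ is $(\alpha,\beta)$-H\"older whenever $\alpha\log(1/\eta)<\log M<\beta\log(1/\xi)$. Letting $M$ decrease to $M_1$ completes the proof.
\end{proof}

The first consequence is essentially the theorem of Wang and Xi \cite{WX}.

\begin{cor}\label{cor:regular}
If $K$ is a uniformly disconnected $t$-regular compact space, then $(t,t)\in\cR(K)$.
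\end{cor}

\begin{proof}
Replace the metric by an equivalent ultrametric of diameter at most $1$, and raise it to the power $t$. This reduces the statement to the case $t=1$. For an integer $q\geq1$, let $\cS_k$ and $\cT_k$ be the partitions into closed balls of radii $2^{-qk}$ and $2^{-(q+1)k}$. Proposition \ref{prop:two} applies with $M_1=1/\xi=2^q$ and $M_2=1/\eta=2^{q+1}$. So $(q/(q+1),1)\in\cR(K)$, and we let $q\to\infty$.
\end{proof}

\section{\textbf{Proofs of Theorems \ref{thm:measure} and \ref{thm:region}}}

A bi-Lipschitz change of metric does not affect $\cR(X)$, $\Phi_X$, $\Psi_X$ or the existence of a measure satisfying \eqref{eq:mu}. So in this section we assume that $X$ is ultrametric with $\diam X\leq1$. We use the structure tree whose vertices of level $j$ are the closed balls of radius $2^{-j}$.

\subsection{From a measure to a regular tree}
For a doubling measure on a uniformly perfect space, one can obtain a $1$-regular space by taking the measure of a ball as a new distance \cite{MS,DS}. A measure satisfying \eqref{eq:mu} need not be doubling, so we rearrange the tree instead. As in \cite{KMZ}, we first lay the space out along an interval.

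\begin{proof}[\textbf{Proof of Theorem \ref{thm:measure}}]
If $f$ is an $(\alpha,\beta)$-H\"older homeomorphism, then
$$
B(f(x),C^{-1}r^\beta)\subset f(B(x,r))\subset B(f(x),Cr^\alpha).
$$
So the pull-back of a $1$-regular measure satisfies \eqref{eq:mu}.

Conversely, let $\mu$ be a probability measure satisfying \eqref{eq:mu}. Assign to each vertex $v$ a closed interval $I(v)$ of length $\mu(v)$, so that $I(X)=[0,1]$ and the intervals of the children of $v$ tile $I(v)$. Let $\Gamma_j$ be the set of endpoints of the intervals of level $j$. Then $\{0,1\}=\Gamma_0\subset\Gamma_1\subset\cdots$. For $k\geq0$ put
$$
g(k)=\max\Big\{0,\Big\lfloor\frac{k-\log_2C}\beta\Big\rfloor\Big\},\qquad h(k)=\Big\lceil\frac{k+\log_2C}\alpha\Big\rceil,
$$
and let $G_k=\Gamma_{g(k)}$ and $H_k=\Gamma_{h(k)}$. Both sequences of sets are increasing, and $G_k\subset H_k$. By \eqref{eq:mu}, consecutive points of $G_k$ are at distance at least $2^{-k}$, and consecutive points of $H_k$ are at distance at most $2^{-k}$.

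Call $z\in[0,1]$ \emph{$k$-good} if, for every $i\geq k$, either $z\in G_i$ or $\dist(z,G_i)\geq2^{-i}$. The points of $G_k$ are $k$-good, and a $k$-good point is $(k+1)$-good.

\medskip
\textit{Claim. Every point of $H_k$ is within distance $2^{1-k}$ of a $k$-good point of $H_k$.}
\medskip

Suppose that $z_0\in H_k$ is not $k$-good. Then there are $i_1\geq k$ and $z_1\in G_{i_1}$ with $z_0\notin G_{i_1}$ and $|z_1-z_0|<2^{-i_1}$. The sets $\Gamma_j$ are nested and $z_0\in H_k\setminus G_{i_1}$, so $G_{i_1}\subset H_k$. In particular $z_1\in H_k$. If $z_1$ is not $k$-good, we obtain $i_2$ and $z_2$ in the same way, and $i_2<i_1$ because $z_1\in G_{i_1}\setminus G_{i_2}$. Since $i_1>i_2>\cdots\geq k$, the process stops at a $k$-good point, and the total displacement is less than $\sum_{i\geq k}2^{-i}$. This proves the claim.

We now choose sets $\{0,1\}=Z_0\subset Z_1\subset\cdots$ such that $G_k\subset Z_k\subset H_k$, all points of $Z_k$ are $k$-good, and distinct points of $Z_k$ are at distance at least $2^{-k}$. Given $Z_{k-1}$, the set $Z_{k-1}\cup G_k$ has these three properties; the last one holds because the points of $Z_{k-1}$ are $k$-good. Let $Z_k$ be a maximal set containing it with the same properties. By the claim and maximality, every point of $[0,1]$ is within $2^{-k}+2^{1-k}+2^{-k}$ of $Z_k$. Hence $Z_k$ cuts $[0,1]$ into closed intervals $J$ with $2^{-k}\leq|J|\leq8\cdot2^{-k}$.

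For such a $J$, let $X_J$ be the union of the vertices $v$ of level $h(k)$ with $I(v)\subset J$. Since $Z_k\subset H_k$, these sets form a partition $\cP_k$ of $X$, and $\mu(X_J)=|J|$. Since $G_k\subset Z_k$, each $X_J$ lies in one vertex of level $g(k)$. Moreover $(\cP_k)$ is a structure tree.

For $x\neq y$ put $\delta(x,y)=2^{-k}$, where $k$ is the last level at which $x$ and $y$ lie in one member of $\cP_k$. Then $\delta$ is an ultrametric whose closed balls of radius $2^{-k}$ are the members of $\cP_k$, so $(X,\delta)$ is $1$-regular. If $\delta(x,y)=2^{-k}$, then
$$
2^{-k/\alpha}\lesssim2^{-h(k+1)}<d(x,y)\leq2^{-g(k)}\lesssim2^{-k/\beta}.
$$
Therefore the identity map from $(X,d)$ to $(X,\delta)$ is $(\alpha,\beta)$-H\"older.
\end{proof}

\subsection{A two-sided Frostman lemma}
The upper bound in \eqref{eq:mu} alone is the subject of Frostman's lemma, and the lower bound alone is treated in \cite{FFK}. We need one measure satisfying both.

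\begin{lemma}\label{lem:frostman}
If $\beta>\max\{\Phi_X(\alpha),\Psi_X(\alpha)\}$, then $X$ carries a measure satisfying \eqref{eq:mu}.
\end{lemma}

\begin{proof}
There are $\beta'<\beta$ and $C\geq1$ such that every vertex $v$ of level $j$ contains at most $C2^{-j\alpha}2^{i\beta'}$ vertices of level $i\geq j$, and $\cH^\alpha_\infty(v)\geq C^{-1}2^{-j\beta}$. Let $K=C/(1-2^{\beta'-\beta})$, and put $l(v)=2^{-j\beta}$ and $u(v)=K2^{-j\alpha}$.

Fix a level $j_0$. On this level set $\lambda^-=l$ and $\lambda^+=u$. On the earlier levels define recursively
$$
\lambda^-(v)=\max\Big\{l(v),\sum_w\lambda^-(w)\Big\},\qquad\lambda^+(v)=\min\Big\{u(v),\sum_w\lambda^+(w)\Big\},
$$
where $w$ runs over the children of $v$. Then $\lambda^-(v)$ is the sum of $l$ over some partition of $v$ into vertices of level at least $j$, and $\lambda^+(v)$ is such a sum of $u$. Consequently
$$
\lambda^-(v)\leq\sum_{i\geq j}C2^{-j\alpha}2^{i(\beta'-\beta)}\leq u(v),\qquad\lambda^+(v)\geq K\cH^\alpha_\infty(v)\geq l(v).
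$$
These two inequalities give $\lambda^-\leq\lambda^+$, by induction from level $j_0$ to the root.

Give the root a mass in $[\lambda^-(X),\lambda^+(X)]$. If $v$ has a mass in $[\lambda^-(v),\lambda^+(v)]$, then this mass lies between $\sum_w\lambda^-(w)$ and $\sum_w\lambda^+(w)$. So it can be divided among the children in such a way that each $w$ receives a mass in $[\lambda^-(w),\lambda^+(w)]$. We obtain an additive function between $l$ and $u$ on the vertices of level at most $j_0$. A diagonal limit as $j_0\to\infty$ gives such a function on all vertices. It extends to a Borel measure, which satisfies \eqref{eq:mu}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:region}}]
An $(\alpha,\beta)$-H\"older homeomorphism $X\to\Sigma$ gives, by pull-back, a measure satisfying \eqref{eq:mu}. A ball of radius $R$ is a disjoint union of balls of radius $r\leq R$, so $\cN_r(B(x,R))\leq C^2R^\alpha r^{-\beta}$. The mass distribution principle gives $\cH^\alpha_\infty(B(x,R))\geq C^{-2}R^\beta$. Hence $\beta\geq\max\{\Phi_X(\alpha),\Psi_X(\alpha)\}$.

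Conversely, suppose that this inequality is strict. Then $\beta>\alpha$. By Lemma \ref{lem:frostman} and Theorem \ref{thm:measure}, there is an $(\alpha,\beta)$-H\"older homeomorphism from $X$ onto a $1$-regular compact ultrametric space. Composing it with the maps given by Corollary \ref{cor:regular}, we get $(\alpha,\beta)\in\cR(X)$.
\end{proof}

\section{\textbf{Carpets with vacant rows}}

In this section we compute $\Phi_E$ and $\Psi_E$ for a carpet $E$. The first computation is the usual count behind the Assouad spectrum \cite{FY2}.

\begin{lemma}\label{lem:Phi}
$\Phi_E(\alpha)=\max\{\alpha,\ \dim_BE,\ \sigma\alpha+(1-\sigma)\dim_AE\}$.
\end{lemma}

\begin{proof}
Let $s=\#\SE$. The largest number of offsprings of rank $h$ of an approximate square of rank $k$ is
$$
\begin{cases}
(a^*)^{h-k}s^{\ell(h)-\ell(k)}&\text{if }k\leq h\leq\ell(k),\\
(a^*)^{\ell(k)-k}N^{h-\ell(k)}s^{\ell(h)-h}&\text{if }h\geq\ell(k).
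\end{cases}
$$
Therefore $\max_{z\in E}\cN_{n^{-h}}(B(z,n^{-k}))\asymp n^{F(k,h)}$, where
$$
F(k,h)=(\min\{h,k/\sigma\}-k)\dim_AE+\max\{h-k/\sigma,0\}\dim_BE.
$$
The function $F(k,h)+k\alpha-h\beta$ is linear on each of the cones $k\leq h\leq k/\sigma$ and $0\leq k\leq\sigma h$. So it is bounded above if and only if it is non-positive on the rays $h=k$, $k=0$ and $h=k/\sigma$. These three rays give the three terms.
\end{proof}

For the next estimate we cover at the ranks $k,\ell(k),\ell(\ell(k)),\dots$, as is done for the intermediate dimensions in \cite{BK}.

\begin{lemma}\label{lem:Psi1}
$\Psi_E(\alpha)\geq\psi(\alpha)$ for $0<\alpha\leq\dim_HE$.
\end{lemma}

\begin{proof}
Fix $q\in[0,\sigma)$ and let $t=(\sigma\alpha-P(q))/(\sigma-q)$, that is,
\begin{equation}\label{eq:t}
P(q)-qt=\sigma(\alpha-t).
\end{equation}
For an approximate square $Q$ of rank $k$, put $w(Q)=\sum_{k<i\leq\ell(k)}(\log_na_{y_i}-t)$. Let $c_k$ be the least number in $[1,\infty)$ such that
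$$
\cH^\alpha_\infty(Q)\leq c_kn^{-k\alpha+w(Q)}
$$
for all $Q$ of rank $k$. Since $\cH^\alpha_\infty(Q)\lesssim n^{-k\alpha}$, we have $\log c_k\lesssim k+1$.

Let $h=\ell(k)$. An offspring $Q'$ of $Q$ of rank $h$ is determined by two independent choices. The first is that of $x_{k+1},\dots,x_h$, which can be made in $n^{w(Q)+(h-k)t}$ ways. The second is that of $y_{h+1},\dots,y_{\ell(h)}\in\SE$, and it determines $w(Q')$. We have
$$
\cH^\alpha_\infty(Q')\lesssim n^{-h\alpha}\min\{1,c_hn^{w(Q')}\}\leq n^{-h\alpha}c_h^qn^{qw(Q')}.
$$
Sum over $Q'$, and use \eqref{eq:t} together with $\sigma(\ell(h)-h)=h-k+O(1)$. This gives
$$
\cH^\alpha_\infty(Q)\lesssim c_h^q\,n^{w(Q)+(h-k)t-h\alpha}\,n^{(\ell(h)-h)(P(q)-qt)}\asymp c_h^q\,n^{-k\alpha+w(Q)}.
$$
Hence $c_k\leq Cc_{\ell(k)}^q$ for a constant $C\geq1$. Iterating $r$ times,
$$
\log c_k\leq\frac{\log C}{1-q}+O\big(q^r(k\sigma^{-r}+1)\big).
$$
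As $q<\sigma$, letting $r\to\infty$ shows that $(c_k)$ is bounded.

Choose a row $j_*$ with $a_{j_*}=a_*$, and a point $z\in E$ with $y_i=j_*$ for all $i\leq\ell(k)$. If $\#\SE\geq2$, let the later digits $y_i$ of $z$ alternate between two fixed rows. Then $z$ is at distance $\gtrsim n^{-k}$ from the boundary of its horizontal strip of height $m^{-\ell(k)}$. So there is $c\in(0,1/2)$, independent of $k$, such that $B(z,cn^{-k})$ meets only approximate squares of rank $k$ with $y_1=\dots=y_{\ell(k)}=j_*$. If $\#\SE=1$, this is automatic. It follows that
$$
\cH^\alpha_\infty(B(z,cn^{-k}))\lesssim n^{-k\alpha-(\ell(k)-k)(t-\log_na_*)}.
$$
Thus $\Psi_E(\alpha)\geq\alpha+\frac{1-\sigma}\sigma(t-\log_na_*)$, and we take the supremum over $q$.
\end{proof}

\begin{lemma}\label{lem:Psi2}
$\Psi_E(\alpha)\leq\max\{\alpha,\psi(\alpha)\}$ for $0<\alpha<\dim_HE$.
\end{lemma}

\begin{proof}
Let $t=\tau(\alpha)$ and $\beta=\max\{\alpha,\psi(\alpha)\}$. The quotient in \eqref{eq:psi} tends to $-\infty$ as $q\to\sigma$, so its supremum is attained at some $q\in[0,\sigma)$. Then \eqref{eq:t} holds, and $q'\mapsto P(q')-q't$ attains its minimum on $[0,\sigma)$ at $q$. Hence $P'(q)\geq t$, with equality if $q>0$. The probability vector $p_j=a_j^qn^{-P(q)}$, $j\in\SE$, therefore satisfies
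$$
\sum_jp_j\log_na_j=P'(q)\geq t,\qquad-\sum_jp_j\log_np_j=P(q)-qP'(q)=\sigma(\alpha-t).
$$

Let $Q$ be an approximate square of rank $k$. We choose a random point of $Q$ as follows. First choose the digits $y_i$, $i>\ell(k)$, independently with law $(p_j)$. Then choose the digits $x_i$, $i>k$, independently and uniformly among the $a_{y_i}$ admissible values. Fix $0<\varepsilon<\alpha/2$. By the strong law of large numbers there is $C_\varepsilon$, independent of $k$ and $Q$, such that the following event $G$ has probability at least $1/2$: for all $u\geq\ell(k)$,
\begin{align*}
\sum_{\ell(k)<i\leq u}(\log_na_{y_i}-t)&\geq-\varepsilon u-C_\varepsilon,\\
-\sum_{\ell(k)<i\leq u}\log_np_{y_i}&\geq(u-\ell(k))\sigma(\alpha-t)-\varepsilon\sigma u-C_\varepsilon.
\end{align*}

The digits of a given offspring of rank $h\geq k$ occur with probability
$$
\pi=\prod_{\ell(k)<i\leq\ell(h)}p_{y_i}\prod_{k<i\leq h}a_{y_i}^{-1}.
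$$
Suppose that these digits are compatible with $G$. For $k<i\leq\ell(k)$ we use $a_{y_i}\geq a_*$, and for the other indices we use the two inequalities above. We obtain
\begin{align*}
-\log_n\pi&\geq(h-k)(\alpha-t)+(h-k)t-2\varepsilon h\\
&\qquad-(\ell(k)-k)\max\{t-\log_na_*,0\}-O(1)\\
&=h(\alpha-2\varepsilon)-k\beta-O(1).
\end{align*}
Let $\nu(A)$ be the probability that $G$ occurs and the random point lies in the Borel set $A$. The last estimate gives $\nu(A)\lesssim n^{k\beta}(\diam A)^{\alpha-2\varepsilon}$ when $\diam A\leq n^{-k}$. For larger sets the same bound is trivial, since $\beta\geq\alpha$. As $\nu(Q)\geq1/2$, we get $\cH^{\alpha-2\varepsilon}_\infty(Q)\gtrsim n^{-k\beta}$.

Every ball of $E$ of radius $R\leq1$ contains an approximate square of a rank $k$ with $n^{-k}\asymp R$. Hence $\Psi_E(\alpha-2\varepsilon)\leq\max\{\alpha,\psi(\alpha)\}$. Now apply this with $\alpha+2\varepsilon$ in place of $\alpha$ and let $\varepsilon\to0$. The lemma follows, because the convex function $\psi$ is continuous on $(0,\dim_HE)$.
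\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:carpet}(i)}]
Let $R$ be the set of pairs described in the statement, and let $R_0$ be the subset where both inequalities are strict. Since $\psi$ is non-decreasing and lower semicontinuous, $R$ is the closure of $R_0$. For $\alpha>\dim_HE$ we have $\cH^\alpha_\infty(E)=0$, so $\Psi_E(\alpha)=\infty$. Together with Lemmas \ref{lem:Phi}--\ref{lem:Psi2} and $\dim_HE\leq\dim_BE$, this gives
$$
R_0\subset\{(\alpha,\beta);~\beta>\max\{\Phi_E(\alpha),\Psi_E(\alpha)\}\}\subset R.
$$
By Lemma \ref{lem:vacant}, $E$ is uniformly disconnected. So $\cR(E)=R$ by Theorem \ref{thm:region}.
\end{proof}

\section{\textbf{Carpets without vacant rows}}

Now let $E$ be totally disconnected with $a_j>0$ for all $j$. Then $m^{\dim_BE}=N^\sigma m^{1-\sigma}$. The members of $\cC_k$ are tall and thin, and we shall group them into sets whose width depends on the location.

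\begin{prop}\label{prop:segment}
If $N^\sigma m^{1-\sigma}\leq M\leq N$, then $(\log_nM,\log_mM)\in\cR(E)$.
\end{prop}

\begin{proof}
For $M=N$, apply Proposition \ref{prop:two} with $\cS_k=\cC_{qk}$, $\cT_k=\cC_{(q+1)k}$, $M_1=N^q$, $M_2=N^{q+1}$, $\xi=m^{-q}$ and $\eta=n^{-q-1}$, and let $q\to\infty$.

Since $\cR(E)$ is closed, it remains to treat $N^\sigma m^{1-\sigma}<M<N$. In this case $N>m$. Let $L$ be as in Lemma \ref{lem:rect}. Choose an integer $p$ so large that the numbers
$$
b=Lm^p,\qquad M_0=N^{p\sigma}b^{1-\sigma},\qquad M_1=M^p,\qquad M_2=N^p
$$
satisfy $b\leq M_0<M_1<M_2$. Put $\cT_k=\cC_{pk}$. This tree satisfies condition (ii) of Proposition \ref{prop:two} with $\eta=n^{-p}$. It suffices to construct a coarser tree $(\cS_k)$ satisfying condition (i) with $\xi=m^{-p}$.

\medskip
\textit{Step 1. Horizontal bands.} The \emph{bottom row} of $V\in\cT_k$ is the lowest row, in the grid of size $n^{-pk}\times m^{-pk}$, containing one of its basic rectangles. Call two members of $\cT_k$ equivalent if, for every $i\leq k$, the members of $\cT_i$ containing them have the same bottom row. Let $\cY_k$ consist of the unions of the equivalence classes. Then $(\cY_k)$ is a structure tree, and $\cT_k$ refines $\cY_k$. Each $Y\in\cY_k$ is covered by basic rectangles lying in $L$ consecutive rows. So it has height at most $Lm^{-pk}$ and at most $b$ children.

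Put $\kappa(k)=\lceil\sigma k\rceil\leq k$. A \emph{$k$-block} is a non-empty set $U\cap Y$ with $U\in\cT_{\kappa(k)}$ and $Y\in\cY_k$. The $k$-blocks partition $E$, and each is a union of members of $\cT_k$. If $V\in\cT_j$ and $k>j$, then
\begin{equation}\label{eq:blocks}
V\text{ meets at most }LM_2M_0^{k-j}\text{ of the $k$-blocks}.
\end{equation}
Indeed, if $\kappa(k)\leq j$, the number is at most $b^{k-j}$. Otherwise it is at most
$$
LM_2^{\kappa(k)-j}b^{k-\kappa(k)}=L(M_2/b)^{\kappa(k)-j}b^{k-j},
$$
and $\kappa(k)-j\leq\sigma(k-j)+1$.

\medskip
\textit{Step 2. An auxiliary measure.} Let $\nu$ be the image on $E$ of the uniform Bernoulli measure on $\SD^\infty$. Then $M_2^{-j}\leq\nu(V)\leq LM_2^{-j}$ for $V\in\cT_j$. Define
$$
\mu=\sum_{k\geq0}M_1^{-k}\sum_{W\text{ a $k$-block}}\frac{\nu|_W}{\nu(W)}.
$$
Every $k$-block has $\mu$-measure at least $M_1^{-k}$. Let $V\in\cT_j$. For each $k\leq j$, the set $V$ lies in a single $k$-block, whose $\nu$-measure is at least $M_2^{-k}$. By this and \eqref{eq:blocks}, there is $C_0\geq1$ such that
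\begin{equation}\label{eq:muV}
\mu(V)\leq\sum_{k\leq j}M_1^{-k}LM_2^{k-j}+\sum_{k>j}M_1^{-k}LM_2M_0^{k-j}\leq C_0M_1^{-j}.
\end{equation}

\medskip
\textit{Step 3. The tree $(\cS_k)$.} Each vertex of $\cS_k$ will be a set $U\cap Y$, equipped with an integer $j$ called its \emph{depth}, such that
\begin{equation}\label{eq:vertex}
\kappa(k)\leq j\leq k,\quad U\in\cT_j,\quad Y\in\cY_k,\quad\mu(U\cap Y)\leq C_0M_1^{-k}.
\end{equation}
The root is $E$, with depth $0$. Let $U\cap Y\in\cS_{k-1}$ have depth $j$, and let $z\in U\cap Y$. Let $Y'\in\cY_k$ and $U_i\in\cT_i$ be the members containing $z$. Let $j'$ be the least $i\geq\max\{j,\kappa(k)\}$ such that
$$
\mu(U_i\cap Y')\leq C_0M_1^{-k}.
$$
By \eqref{eq:muV}, $j'\leq k$. All points of $U_{j'}\cap Y'$ give the same $j'$, so the sets $U_{j'}\cap Y'$ partition $U\cap Y$. We take them as its children, with depths $j'$.

By \eqref{eq:vertex}, $\cT_k$ refines $\cS_k$. A member of $\cS_k$ has height at most $Lm^{-pk}$ and width at most $Ln^{-p\kappa(k)}\leq Lm^{-pk}$. This is the required bound on diameters.

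\medskip
\textit{Step 4. Counting offsprings.} Call a vertex \emph{new} if its depth is larger than that of its parent. A vertex has at most $b$ children which are not new, one for each $Y'$.

Let $U_{j'}\cap Y'\in\cS_k$ be new. In the notation of Step 3, the set $U_{j'-1}\cap Y'$ is contained in the parent of this vertex, and
\begin{equation}\label{eq:new}
\mu(U_{j'-1}\cap Y')\geq M_1^{-k}.
\end{equation}
Indeed, if $j'=\kappa(k)$, this set contains the $k$-block $U_{j'}\cap Y'$. Otherwise $j'-1\geq\max\{j,\kappa(k)\}$, and \eqref{eq:new} follows from the minimality of $j'$.

Fix $S\in\cS_i$ and $k>i$, and consider the new vertices of level $k$ inside $S$. Their depth $j'$ takes at most $k$ values. For fixed $j'$, different pairs $(U_{j'-1},Y')$ give disjoint subsets of $S$. By \eqref{eq:vertex} and \eqref{eq:new} there are at most $C_0M_1^{k-i}$ such pairs, and each pair accounts for at most $LM_2$ new vertices. Hence $S$ contains at most $C_0LM_2\,kM_1^{k-i}$ new vertices of level $k$.

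Finally, classify the offsprings of $S$ of level $i+l$ by the last new vertex, if there is one, on the path leading to them from $S$. Since $b\leq M_1$, their number is at most
$$
b^l+\sum_{k=i+1}^{i+l}C_0LM_2\,kM_1^{k-i}\,b^{i+l-k}\lesssim(i+l)^2M_1^l.
$$
So Proposition \ref{prop:two} applies and gives $(\log_nM,\log_mM)\in\cR(E)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:carpet}(ii)}]
Let $f:E\to\Sigma$ be an $(\alpha,\beta)$-H\"older homeomorphism. The preimages of the $2^k$ cylinders of length $k$ have diameter $\lesssim2^{-k/\beta}$, so $\beta\geq\dim_BE$.

For $w\in\SD^k$, let $E_w$ be the set of points of $E$ having an expansion which begins with $w$. Its width is at most $n^{-k}$. Since no row is vacant, its projection to the vertical axis is an interval of length $m^{-k}$. Hence any two points of $E_w$ are joined by a chain in $E_w$ with steps at most $2n^{-k}$. As $\Sigma$ is ultrametric,
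$$
m^{-k\beta}\lesssim\diam f(E_w)\lesssim n^{-k\alpha}.
$$
This gives $\beta\geq\alpha/\sigma$. The $N^k$ sets $f(E_w)$ cover $\Sigma$, so $N^kn^{-k\alpha}\gtrsim1$, that is, $\alpha\leq\log_nN$. These three inequalities pass to the closure.

Conversely, suppose that they hold, and let $\beta_0=\min\{\beta,\log_mN\}$. Then $\dim_BE\leq\beta_0\leq\log_mN$. Proposition \ref{prop:segment} with $M=m^{\beta_0}$ gives $(\sigma\beta_0,\beta_0)\in\cR(E)$. Since $\alpha\leq\sigma\beta_0$ and $\beta\geq\beta_0$, we conclude that $(\alpha,\beta)\in\cR(E)$.
\end{proof}

\end{document}
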